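\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dfb}{\stackrel{\Delta}{=}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A feedback-driven body frame for the formation-motion control of second-order agents with mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Garcia de Marina, Jayawardhana and Cao on the formation-motion control of second-order rigid formations. We observe the agents from a moving frame whose velocity is a linear feedback of the errors seen from that frame. The closed loop then becomes a polynomial system whose Jacobian splits into $2\times2$ Hurwitz blocks, and the desired motion becomes an explicit equilibrium. The same computation proves their robustness theorem, by which small distance mismatches lead to a distorted shape with constant body velocities. Finally, we show that all positive gains work for slow motions, and that any speed can be reached with suitable gains.
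\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{eams} of mobile robots are often required to hold a prescribed shape while they travel. Distance-based gradient control is a common choice for this task, since it needs no shared coordinates and it locally stabilizes infinitesimally rigid shapes \cite{Krick,Oh}. However, it is sensitive to \emph{mismatches}, i.e., disagreements between two neighbors about the distance that they should keep. For first-order agents, small mismatches distort the shape and set it in motion, typically along a circle in 2D \cite{Mou} and along a helix in 3D \cite{Sun3D}. Suitably designed mismatches, called \emph{motion parameters}, produce a prescribed motion with no distortion \cite{Maneuver}.

Garcia de Marina, Jayawardhana and Cao \cite{Taming} carried these results over to second-order agents. Their formation-motion theorem \cite[Theorem V.1]{Taming} states that the desired shape and velocities are exponentially stable for suitable gains and small motion parameters. Its proof adds a cross term to the energy, bounds seven auxiliary functions, and selects the constants in six steps. Their robustness theorem \cite[Theorem III.4]{Taming} has a separate proof, which uses a homotopy to a gradient system and a state enlarged by speeds and inner products. Additional state variables are also used in \cite{SunRobust}. Without mismatches, exponential stability has been obtained from the center manifold theorem \cite{SunDouble} and from an energy with a cross term \cite{Suttner}.

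The argument closest to ours is the recent \cite[Proposition 1]{Geometric}, which treats first-order agents. It writes each configuration uniquely as a rigid displacement of a point in a transversal slice, projects the dynamics onto the slice with a state-dependent projector, and applies the implicit function theorem. Regarding a steady motion as an equilibrium modulo symmetry is classical \cite{Field,Krupa}, and we follow this idea too.

In this paper we dispense with the slice. We keep all the coordinates and let a \emph{linear feedback} drive the frame from which the agents are observed. The resulting system is polynomial and globally defined, and the rigid motions no longer contribute zero eigenvalues to its Jacobian. Both theorems then follow from the stability of two $2\times2$ matrices. There is no reduced manifold, no self-contained system for the distance errors, no Lyapunov function tailored to the formation, and no gain selection. We use no result from \cite{Taming}, and we do not revisit its estimators.

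The frame has several antecedents. It relaxes the frame of Eckart \cite{Eckart}, which, like the freezing method \cite{Beyn}, is fixed by algebraic conditions. Replacing a constraint by a stable differential equation is an idea of Baumgarte \cite{Baumgarte}. Adding terms tangent to the group orbits in order to study stability is developed in \cite{Klajbor}. Our contribution is the particular feedback (\ref{eq: feedback}) and the proofs that it allows.

Section \ref{sec: pre} fixes the notation and proves two standard lemmas. Section \ref{sec: mis} introduces the frame and derives the robustness theorem. Section \ref{sec: motion}, which can be read directly after Section \ref{sec: body}, proves the formation-motion theorem.

\section{Preliminaries}
\label{sec: pre}
We consider $n\geq m$ agents in $\R^m$, with $m\in\{2,3\}$. A stacked vector $x$ consists of blocks $x_i\in\R^m$, and $D_x$ is the block diagonal matrix with these blocks. For a matrix $X$ we set $\overline X\dfb X\otimes I_m$. An $m\times m$ matrix $Q$ acts on a stacked vector block by block, and a vector $q\in\R^m$ is added to every block. With this convention, $\overline XQx=Q\overline Xx$. All norms are Euclidean or induced.

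\subsection{Graphs and rigid formations}
Let $B\in\R^{n\times|\mathcal E|}$ be the incidence matrix of the sensing graph, with $+1$ at the tail and $-1$ at the head of each edge. The stacked positions $p$ give the relative positions $z=\overline B^Tp$. Given a desired configuration $p^*$, we define $z^*=\overline B^Tp^*$, $d_k=\|z_k^*\|$ and the distance errors
\begin{equation*}
e_k(p)\dfb\|z_k\|^2-d_k^2 .
\end{equation*}
The Jacobian of $e$ is $2R(p)$, where $R(p)\dfb D_z^T\overline B^T$ is the rigidity matrix. We write $R_*\dfb R(p^*)$. The desired shape is described by either of the sets
\begin{align*}
\mathcal P&\dfb\{Qp^*+q: Q\in SO(m),\ q\in\R^m\},\\
\mathcal Z&\dfb\{Qz^*: Q\in SO(m)\}.
\end{align*}

Throughout the paper the desired shape is \emph{infinitesimally rigid}, i.e., $\operatorname{rank}R_*=mn-m(m+1)/2$. It is \emph{minimally rigid} if this rank also equals $|\mathcal E|$. Infinitesimal rigidity gives \cite{Asimow}
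\begin{equation}
\ker R_*=\{\Omega p^*+\nu:\ \Omega^T=-\Omega,\ \nu\in\R^m\}.
\label{eq: ker}
\end{equation}
Indeed, the right-hand side lies in the kernel because $z_k^T\Omega z_k=0$. It has dimension $m(m+1)/2$ unless the agents coincide in 2D or are collinear in 3D, and the rank condition excludes these cases.

\begin{lemma}
\label{lem: dist}
There exist $r_0,\kappa>0$ such that $\dist(p,\mathcal P)\leq\kappa\|e(p)\|$ whenever $\dist(p,\mathcal P)\leq r_0$.
\end{lemma}
\begin{IEEEproof}
A rigid displacement of $p$ changes neither side, so we may assume that $p^*$ is a point of $\mathcal P$ nearest to $p$. Then $\xi=p-p^*$ is orthogonal to the tangent space (\ref{eq: ker}) of $\mathcal P$. The claim follows since $e(p)=2R_*\xi+O(\|\xi\|^2)$ and $R_*$ is injective on $(\ker R_*)^\perp$.
\end{IEEEproof}

\subsection{Moving frames of coordinates}
A moving frame $O_b$ has an orientation $Q(t)\in SO(m)$ and an origin $q(t)\in\R^m$. Its \emph{body velocities} are the skew-symmetric matrix $\Omega$ and the vector $\nu$ in
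\begin{equation}
\dot Q=Q\Omega,\qquad \dot q=Q\nu .
\label{eq: frame}
\end{equation}
The positions $p$ and the velocities $v$ of the agents have the coordinates $x$ and $y$ in $O_b$ given by
\begin{equation}
p=Qx+q,\qquad v=Qy .
\label{eq: coord}
\end{equation}
We say that $O_b$ is \emph{fitted} to $p$ if $Qp^*+q$ is a point of $\mathcal P$ nearest to $p$. In that case $\|x-p^*\|=\dist(p,\mathcal P)$.

A \emph{steady motion} is a trajectory $p=Qx+q$ with $x$, $\Omega$ and $\nu$ constant. It is the motion of a rigid body whose angular velocity ${}^b\omega^*$, represented by $\Omega$, and centroid velocity ${}^bv_c^*=\nu+\frac1n\sum_i\Omega x_i$ are constant in the body frame.

\subsection{Perturbed equilibria}
The following is a textbook consequence of Lyapunov's indirect method, see, e.g., \cite{Khalil}.

\begin{lemma}
\label{lem: hur}
Let $f(\chi,A)$ be polynomial, with $f(\chi_0,0)=0$ and $J=\partial_\chi f(\chi_0,0)$ Hurwitz. Then there exist $r,\delta,C,\lambda>0$ and equilibria $\chi_A$ of $\dot\chi=f(\chi,A)$, analytic in $A$ for $\|A\|<\delta$ and equal to $\chi_0$ at $A=0$, such that
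\begin{equation}
\|\chi(t)-\chi_A\|\leq C\exp(-\lambda t)\,\|\chi(0)-\chi_A\|
\label{eq: decay}
\end{equation}
for all $t\geq0$ whenever $\|\chi(0)-\chi_0\|\leq r$. In particular, any equilibrium within distance $r$ of $\chi_0$ equals $\chi_A$.
\end{lemma}
\begin{IEEEproof}
The implicit function theorem gives $\chi_A$. Take $P\succ0$ with $PJ+J^TP=-2I$. By continuity, $P\partial_\chi f+(\partial_\chi f)^TP\preceq-I$ on a ball $\mathcal B$ around $\chi_0$ for all small $A$. Integrating along the segment from $\chi_A$ to $\chi$, we find that $V=(\chi-\chi_A)^TP(\chi-\chi_A)$ satisfies $\dot V\leq-\|\chi-\chi_A\|^2$ in $\mathcal B$. Hence (\ref{eq: decay}) holds while $\chi$ stays in $\mathcal B$, with $C$ and $\lambda$ depending only on $P$. For small $r$ and $\delta$, this bound prevents $\chi$ from reaching the boundary of $\mathcal B$.
\end{IEEEproof}

\section{Robustness of gradient-based control under mismatches}
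\label{sec: mis}
\subsection{Gradient control seen from the body frame}
\label{sec: body}
Mismatches and motion parameters both lead to the closed loop
\begin{equation}
\begin{cases}
\dot p=v\\
\dot v=u(p,v)\dfb-c_1v-c_2R(p)^Te(p)+\overline A\,\overline B^Tp,
\end{cases}
\label{eq: loop}
\end{equation}
with gains $c_1,c_2>0$ and a constant matrix $A\in\R^{n\times|\mathcal E|}$. The standard gradient control is the case $A=0$. Since $R(p)^Te=\overline BD_ze$, and $e$ is invariant under rigid displacements,
\begin{equation}
u(Qx+q,Qy)=Q\,u(x,y).
\label{eq: equiv}
\end{equation}

We now choose the body velocities of $O_b$. Let $\Pi$ be the orthogonal projector onto $\ker R_*$. By (\ref{eq: ker}), the equation
\begin{equation}
\Omega p^*+\nu=\Pi\,(y+x-p^*)
\label{eq: feedback}
\end{equation}
defines a skew-symmetric $\Omega$ and a vector $\nu$ as \emph{linear} functions of $(x-p^*,y)$. In words, the frame follows the rigid part of the velocities and corrects the rigid part of its own misalignment. With this choice, consider the polynomial system in $\chi=(x,y)$
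\begin{equation}
\begin{cases}
\dot x=y-\Omega x-\nu\\
\dot y=u(x,y)-\Omega y .
\end{cases}
\label{eq: body}
\end{equation}
Given a solution of (\ref{eq: body}), integrate the linear equations (\ref{eq: frame}) from any initial frame and define $(p,v)$ by (\ref{eq: coord}). Then
\begin{align*}
\dot p&=Q(\Omega x+\dot x+\nu)=Qy=v,\\
\dot v&=Q(\Omega y+\dot y)=Q\,u(x,y)=u(p,v),
\end{align*}
by (\ref{eq: equiv}). By uniqueness of solutions, (\ref{eq: body}) is therefore the closed loop (\ref{eq: loop}) seen from $O_b$, and we are free to choose the initial frame.

\begin{proposition}
\label{pr: key}
For all $c_1,c_2>0$, Lemma \ref{lem: hur} applies to (\ref{eq: body}) at $\chi_0=(p^*,0)$. Moreover, if $\|A\|<\delta$ and $\|\chi(0)-\chi_0\|\leq r$, then $(p,v)$ approaches exponentially fast a steady motion
\begin{equation}
\hat p=\hat Qx_A+\hat q,\qquad \hat v=\hat Qy_A,
\label{eq: steady}
\end{equation}
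where $(x_A,y_A)=\chi_A$.
\end{proposition}
\begin{IEEEproof}
For $A=0$ the point $\chi_0$ is an equilibrium. Let $\xi=x-p^*$. By (\ref{eq: feedback}) we have $\Omega x+\nu=\Pi(y+\xi)+\Omega\xi$, and the terms $\Omega\xi$ and $\Omega y$ are quadratic in $(\xi,y)$. Since $e(p^*)=0$, the linearization is
\begin{equation*}
\dot\xi=(I-\Pi)y-\Pi\xi,\qquad \dot y=-c_1y-2c_2R_*^TR_*\xi .
\end{equation*}
Take an orthonormal eigenbasis of $R_*^TR_*$. The projector $\Pi$ fixes the eigenvectors with eigenvalue zero and annihilates those with eigenvalue $\sigma>0$. Accordingly, the linearization splits into the blocks
\begin{equation}
\begin{bmatrix}-1&0\\0&-c_1\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}0&1\\-2c_2\sigma&-c_1\end{bmatrix}.
\label{eq: blocks}
\end{equation}
Both have negative trace and positive determinant, so they are Hurwitz. This proves the first claim.

Let $\Omega_A,\nu_A$ be the values of $\Omega,\nu$ at $\chi_A$, and call a signal \emph{small} if it is $O(\exp(-\lambda t))$. By (\ref{eq: decay}), the signals $\chi-\chi_A$, $\Omega-\Omega_A$ and $\nu-\nu_A$ are small. So is
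\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\big[Q\exp(-t\Omega_A)\big]=Q(\Omega-\Omega_A)\exp(-t\Omega_A),
\end{equation*}
because the outer factors are orthogonal. Hence the bracket has a limit $Q_\infty\in SO(m)$, and $Q-\hat Q$ is small for $\hat Q\dfb Q_\infty\exp(t\Omega_A)$. Then $\dot q-\hat Q\nu_A$ is small, so $q-\hat q$ is small for a suitable primitive $\hat q$ of $\hat Q\nu_A$. The frame $(\hat Q,\hat q)$ solves (\ref{eq: frame}) with the constants $\Omega_A,\nu_A$. Thus (\ref{eq: steady}) is a steady motion that solves (\ref{eq: loop}), and $p-\hat p$ and $v-\hat v$ are small.
\end{IEEEproof}

\begin{remark}
The frame is only a device for the analysis, and no agent has to compute it. Eckart's frame would impose $\Pi\xi=0$ at all times. The feedback (\ref{eq: feedback}) only pulls $\Pi\xi$ towards zero, which accounts for the eigenvalue $-1$ in (\ref{eq: blocks}).
\end{remark}

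\subsection{Steady motions caused by mismatches}
Suppose that the tail of edge $k$ uses $d_k^2-\mu_k$ in place of $d_k^2$. Let $S_1$ be the matrix $B$ with its entries $-1$ replaced by zeros. The mismatched controller of \cite{Taming} is (\ref{eq: loop}) with $c_1=c_2=1$ and
\begin{equation}
A=-S_1\operatorname{diag}(\mu),\quad\text{i.e.,}\quad \overline Az=-\overline S_1D_z\mu .
\label{eq: Amu}
\end{equation}
The next result is \cite[Theorem III.4]{Taming}, with the initial conditions and the meaning of ``distorted'' made explicit.

\begin{theorem}
\label{th: mis}
Consider (\ref{eq: loop}) and (\ref{eq: Amu}) with any $c_1,c_2>0$ and an infinitesimally and minimally rigid desired shape. Let $r$ be given by Proposition \ref{pr: key}. For every $\epsilon_2>0$ there is $\epsilon_1>0$ such that, if $\|\mu\|\leq\epsilon_1$, every solution with
\begin{equation*}
\dist(p(0),\mathcal P)^2+\|v(0)\|^2\leq r^2
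\end{equation*}
approaches exponentially fast a steady motion, with constant velocities ${}^b\omega^*$ and ${}^bv_c^*$. The final shape is infinitesimally and minimally rigid, and $e(t)\to e_\mu$ with $\|e_\mu\|\leq\epsilon_2$. For almost every such $\mu$, the final shape is distorted, i.e., $e_\mu\neq0$, and the formation keeps moving.
\end{theorem}
\begin{IEEEproof}
Fit the initial frame to $p(0)$, so that $\|\chi(0)-\chi_0\|\leq r$, and apply Proposition \ref{pr: key}. Write $(x_\mu,y_\mu)$ for the equilibrium and $e_\mu=e(x_\mu)$. Since $x_\mu\to p^*$ as $\mu\to0$, a small $\epsilon_1$ ensures that $\|e_\mu\|\leq\epsilon_2$ and that $R(x_\mu)$ keeps full row rank. Only the last assertion remains.

The equilibrium satisfies $y_\mu=\Omega x_\mu+\nu$, hence $R(x_\mu)y_\mu=0$, and $u(x_\mu,y_\mu)=\Omega y_\mu$. All of $x_\mu-p^*$, $y_\mu$, $e_\mu$ and $\Omega$ are $O(\|\mu\|)$. Therefore $R_*y_\mu=O(\|\mu\|^2)$ and
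\begin{equation}
c_1y_\mu+c_2R_*^Te_\mu=-\overline S_1D_{z^*}\mu+O(\|\mu\|^2).
\label{eq: first}
\end{equation}
If $e_\mu$ vanished identically, multiplying (\ref{eq: first}) by $R_*$ would give $R_*\overline S_1D_{z^*}=0$, whereas the diagonal entries of this matrix are $d_k^2>0$. If $y_\mu$ vanished identically, adding the $n$ blocks of (\ref{eq: first}) would give $\sum_k\mu_kz_k^*=0$ for all $\mu$, because the blocks of $R_*^Te_\mu$ add up to zero. This is also false. Thus $e_\mu$ and $y_\mu$ are nonzero analytic functions of $\mu$ on a ball, and their zero sets have measure zero.
\end{IEEEproof}

\begin{remark}
One cannot replace ``almost every'' by ``every nonzero''. If an agent is the tail of $m+1$ edges, then arbitrarily small $\mu\neq0$ supported on these edges satisfy $\sum_k\mu_kz_k^*=0$. For such $\mu$, the state $(p^*,0)$ remains an equilibrium of (\ref{eq: loop}).
\end{remark}

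\section{Formation-motion control of second-order agents}
\label{sec: motion}
We recall the controller of \cite{Taming}. Each edge $k$ carries two motion parameters $\mu_k$ and $\tilde\mu_k$. Column $k$ of the matrix $A_v\in\R^{n\times|\mathcal E|}$ has $\mu_k$ in the row of the tail, $\tilde\mu_k$ in the row of the head, and zeros elsewhere. The parameters are designed so that the desired velocities form an infinitesimal rigid motion of the desired shape, namely
\begin{equation}
y^*\dfb\overline A_vz^*\in\ker R_* .
\label{eq: design}
\end{equation}
We use no other property of the design. The controller is (\ref{eq: loop}) with
\begin{equation}
A=c_1A_v+A_vB^TA_v,
\label{eq: Amot}
\end{equation}
and the velocity error is $e_v\dfb v-\overline A_vz$. With $M\dfb\overline A_v\overline B^T$, these definitions read
\begin{equation*}
y^*=Mp^*,\quad \overline A\,\overline B^T=c_1M+M^2,\quad e_v=v-Mp .
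\end{equation*}
Note that $M$ annihilates translations and commutes with the blockwise action of $m\times m$ matrices.

Let $\mathcal Q$ be the set of states with $\dist(p,\mathcal P)\leq r_0$, for $r_0$ as in Lemma \ref{lem: dist}, and
\begin{equation}
\frac{\epsilon c_1+c_2}{4}\|e\|^2+\frac12\|e_v\|^2\leq\rho .
\label{eq: Q}
\end{equation}
The first condition expresses the proviso in \cite{Taming} that $e=0$ corresponds to $z\in\mathcal Z$, rather than to another shape with the same edge lengths. The following theorem contains \cite[Theorem V.1]{Taming}, where the shape is also minimally rigid and only the existence of suitable $c_1$, $c_2$ and $\epsilon$ is asserted.

\begin{theorem}
\label{th: mot}
Let the desired shape be infinitesimally rigid, and fix any $c_1,c_2>0$ and $\epsilon\geq0$. There exist $\rho,\rho_\mu,K,\lambda>0$ such that, if the motion parameters satisfy (\ref{eq: design}) and $\|(\mu,\tilde\mu)\|\leq\rho_\mu$, then every solution of (\ref{eq: loop}) and (\ref{eq: Amot}) that starts in $\mathcal Q$ satisfies, for all $t\geq0$,
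\begin{equation}
\|(e(t),e_v(t))\|\leq K\exp(-\lambda t)\,\|(e(0),e_v(0))\| .
\label{eq: main}
\end{equation}
Moreover, the solution approaches exponentially fast a steady motion with $\hat z(t)\in\mathcal Z$ and $\hat v(t)=\overline A_v\hat z(t)$.
\end{theorem}
\begin{IEEEproof}
First we check that $(p^*,y^*)$ is an equilibrium of (\ref{eq: body}). At this point, (\ref{eq: feedback}) and (\ref{eq: design}) give $\Omega p^*+\nu=y^*$, so $\dot x=0$. Since $e(p^*)=0$,
\begin{equation*}
u(p^*,y^*)=My^*=M(\Omega p^*+\nu)=\Omega Mp^*=\Omega y^*,
\end{equation*}
so $\dot y=0$. Take $r,\delta,C,\lambda$ from Proposition \ref{pr: key}, and take $\rho_\mu$ so small that $\|A\|<\delta$, $\|M\|\leq1$ and $\|y^*\|\leq r/2$. Then $\chi_A=(p^*,y^*)$ by the uniqueness in Lemma \ref{lem: hur}.

It remains to express (\ref{eq: decay}) in terms of the errors, which in the body frame are
\begin{equation}
e=e(x),\qquad Q^Te_v=(y-y^*)-M(x-p^*).
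\label{eq: err}
\end{equation}
Fit the initial frame to $p(0)$. Lemma \ref{lem: dist} gives $\|x(0)-p^*\|\leq\kappa\|e(0)\|$, and then (\ref{eq: err}) gives
\begin{equation}
\|\chi(0)-\chi_A\|\leq(1+2\kappa)\,\|(e(0),e_v(0))\| .
\label{eq: init}
\end{equation}
For small $\rho$, the right-hand side is at most $r/2$ on $\mathcal Q$. Hence $\|\chi(0)-\chi_0\|\leq r$, and (\ref{eq: decay}) holds. In particular, $\chi(t)$ stays in a fixed ball, on which (\ref{eq: err}) yields $\|(e,e_v)\|\leq L\|\chi-\chi_A\|$ for a constant $L$ independent of the motion parameters. Together with (\ref{eq: decay}) and (\ref{eq: init}), this is (\ref{eq: main}) with $K=LC(1+2\kappa)$. Finally, the steady motion (\ref{eq: steady}) has $\hat z=\hat Qz^*\in\mathcal Z$ and $\hat v=\hat Qy^*=\overline A_v\hat z$.
\end{IEEEproof}

\begin{remark}
The condition $\dist(p,\mathcal P)\leq r_0$ only selects a branch of (\ref{eq: Q}). For small $\rho$, Lemma \ref{lem: dist} makes this inequality strict on $\mathcal Q$. Thus $\mathcal Q$ contains the whole connected component of the set (\ref{eq: Q}) in which the desired motions lie.
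\end{remark}

\begin{remark}
Condition (\ref{eq: design}) is necessary, since $\dot e=2R_*y^*$ at the state $(p^*,y^*)$, where both errors vanish.
\end{remark}

The bound $\rho_\mu$ limits the speed of the formation. A change of the time scale shows that it can be made as large as desired.

\begin{corollary}
\label{cor: speed}
If the conclusion of Theorem \ref{th: mot} holds with the constants $(c_1,c_2,\epsilon,\rho,\rho_\mu,\lambda)$, then for every $s>0$ it holds with $(sc_1,s^2c_2,s\epsilon,s^2\rho,s\rho_\mu,s\lambda)$ and a suitable $K$. In particular, every motion satisfying (\ref{eq: design}) is exponentially stable for suitable gains.
\end{corollary}
\begin{IEEEproof}
The curve $p(t)$ solves (\ref{eq: loop}) and (\ref{eq: Amot}) for the data $(c_1,c_2,A_v)$ if and only if $p(st)$ solves them for $(sc_1,s^2c_2,sA_v)$. The errors of the latter curve are $e(st)$ and $se_v(st)$, and both sides of (\ref{eq: Q}) are multiplied by $s^2$.
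\end{IEEEproof}

\section{Conclusions}
We have proved the formation-motion theorem and the robustness theorem of \cite{Taming} with one linearization. Seen from a frame driven by the feedback (\ref{eq: feedback}), a rigid formation at rest is an equilibrium with a Hurwitz Jacobian. Small mismatches displace this equilibrium, which produces the distortion and the steady motion. Designed motion parameters displace only its velocity component, which produces the desired motion in the desired shape. The formation-motion theorem holds for all positive gains, needs no minimal rigidity, and extends to arbitrary speeds when the gains are scaled. As in \cite{Taming}, the results are local in the initial conditions.

\end{document}
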